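\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The petal number is not linearly bounded by the arc index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The petal number $p(K)$ of a knot $K$ is at least its arc index $\alpha(K)$,
and for torus knots it is known to be less than $2\alpha(K)$.

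We prove that no linear upper bound holds in general. There are hyperbolic knots
with arc index at most $n$ and petal number at least $cn\log n$.
The same gap occurs between the \"ubercrossing number and the petal number of cable knots.
The proof gives a new kind of lower bound: if $K$ is a satellite knot whose winding
number is not one, then the group of its companion has presentation length less than $10\,p(K)$.
We also show that cabling a knot with $n$ petals requires $\Theta(n\log n)$ petals in the worst case.

\medskip\noindent
{\em Keywords\/}: petal number, arc index, \"ubercrossing number, satellite knot, presentation length\\
{\em MSC2020\/}: 57K10, 57K32, 20F36
\end{abstract}

\maketitle

\section{Introduction}

Adams et al.~\cite{ACD+15} showed that every knot has a planar projection whose only
singular point is one multi-crossing, through which all the strands pass straight.
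The least possible number of strands is the \emph{\"ubercrossing number} $\ddot u(K)$.
They also showed that one can avoid nesting among the loops outside the multi-crossing.
Such a projection is a \emph{petal diagram}, and the least possible number of loops is
the \emph{petal number} $p(K)$.

A petal diagram can be redrawn as a grid diagram of the same size in which the columns
are visited in one prescribed order. The \emph{arc index} $\alpha(K)$ is the least size of
an arbitrary grid diagram, so $\alpha(K)\le p(K)$.
This paper is about the cost of prescribing the order.

\subsection{Petal number and arc index}
Write $s(K)$ for the stick number and $sb(K)$ for the superbridge index.
Besides $\alpha(K)\le p(K)$, a nontrivial knot satisfies
$$
\ddot u(K)<p(K),\qquad 2s(K)+1\le 3p(K),\qquad 2\,sb(K)-1\le p(K).
$$
The first two inequalities are from~\cite{ACD+15}, and the third is due to
Kim, No and Yoo~\cite{KNY22}. Since $s(K)\le 2\alpha(K)$ and $sb(K)\le\alpha(K)$,
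the last two never give a lower bound above $2\alpha(K)$.

Upper bounds have been studied most closely for the torus knots $T_{r,s}$.
The following inequality was conjectured in~\cite{KNY22}, and it was proved by Lee and Lee
and independently by Nie.

\begin{theorem}[\cite{LL23,Nie23}]
For coprime $2\le r<s$ one has $p(T_{r,s})\le 2s-2\lfloor s/r\rfloor+1$,
with equality if $s<2r$.
\end{theorem}

As $\alpha(T_{r,s})=r+s$, torus knots satisfy $p<2\alpha$.
For general knots, Even-Zohar, Hass, Linial and Nowik gave a bound by the crossing number $c(K)$.

\begin{theorem}[\cite{EHLN18}]
Every nontrivial knot satisfies $p(K)\le 2c(K)-1$.
\end{theorem}

The crossing number can be quadratic in the arc index, so these results leave
the following question open.

\begin{question}\label{q}
Is $p(K)$ bounded by a constant multiple of $\alpha(K)$?
Is it bounded by a constant multiple of $\ddot u(K)$?
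\end{question}

\subsection{Our results}
Both parts of Question~\ref{q} have a negative answer.

\medskip\noindent
\textbf{Theorem A.} (Corollary~\ref{C:A})
{\em There is a constant $c>0$ such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[(i)] Some hyperbolic knot $K$ has $\alpha(K)\le n$ and $p(K)\ge cn\log n$.
\item[(ii)] Some cable knot $K$ has $\ddot u(K)\le n$ and $p(K)\ge cn\log n$.
\end{itemize}}
\smallskip

The main tool is Theorem~\ref{T:main}, which bounds $p(K)$ from below by means of a closed
incompressible surface in the knot complement. For tori it takes the following form.
Here $\ell$ is the presentation length of a group (Definition~\ref{D:len}).

\medskip\noindent
\textbf{Theorem B.} (Corollary~\ref{C:B})
{\em Let $K$ be a satellite knot with companion $J$ and winding number different from $1$. Then
$$
\ell(\pi_1E(J))<10\,p(K).
$$
In particular $\det J<3^{10p(K)}$, and $\vol(S^3\setminus J)<10\pi\,p(K)$ if $J$ is hyperbolic.}
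\medskip

This is effective because a knot with few petals can have a superexponential determinant.

\medskip\noindent
\textbf{Theorem C.} (Corollary~\ref{C:C})
{\em For all sufficiently large $n$, some knot $J$ has $p(J)\le n$ and
$\log\det J\ge\frac1{400}\,n\log n$.}
\medskip

With a suitable framing, cabling with a fixed number of strands increases the crossing number
and the arc index by at most a bounded factor. The petal number behaves differently,
and we find its exact order of growth.

\medskip\noindent
\textbf{Theorem D.} (Corollary~\ref{C:D})
{\em There are constants $c,C>0$ such that, for all $w\ge2$ and all sufficiently large $n$,
$$
cn\log n\ \le\ \max_{p(J)\le n}\ \min_q\ p(J_{w,q})\ \le\ Cw^2\,n\log n .
$$}

The idea behind Theorem B is as follows. A petal diagram places the knot in an open book
so that two opposite wedges together contain a single subarc of the knot.
A satellite of winding number at least two alternates between any two disjoint meridian discs
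of its solid torus, so two different pairs of opposite wedges cannot both contain such a disc.
It follows that at most six pages cut the exterior of the companion into pieces in which
all loops are null-homotopic. The group of the companion can then be read from these pages alone.

\begin{remark}
The study of surfaces in arc presentations goes back to Cromwell~\cite{Cro95} and
Dynnikov~\cite{Dyn06}. Bounding the complexity of a companion by the non-parallel pieces
cut out by a normal torus is the strategy of Lackenby~\cite{Lac14} for the crossing number.
See also Ketchell~\cite{Ket26} for recent bounds on the crossing number and the arc index
of satellites. The new step here is the use of the order of the pages along the knot.
Theorem C is in line with experiments in~\cite{Eve17}, which suggest that a random knot
with $n$ petals has volume of order $n\log n$.
We do not claim that $n\log n$ is the largest possible order in Theorem A.
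\end{remark}

\subsection{Notations}
Logarithms are to base $2$. For a knot $J$, we write $E(J)$ for its exterior and
$\Sigma(J)$ for the double cover of $S^3$ branched over $J$, so that $\det J=|H_1(\Sigma(J))|$.
The cable $J_{w,q}$, with $\gcd(w,q)=1$, runs $w$ times along $J$.
Winding numbers of satellites are taken to be nonnegative, and companions are nontrivial.
The half twist in the braid group $B_n$ is denoted by $\Delta_n$.

\section{Petal arc presentations}

Fix a line in $\R^3$. Together with $\infty$ it forms a circle $Z\subset S^3$, the \emph{binding}.
The half-planes bounded by the line give closed discs $H_\theta$, $\theta\in\R/2\pi\Z$,
the \emph{pages}.

\begin{definition}[petal arc presentation]
Let $p$ be odd. A \emph{petal arc presentation} with $p$ arcs is a decomposition
$K=\kappa_1\cup\dots\cup\kappa_p$, numbered along $K$, in which $\kappa_j$ is a properly
embedded arc in the page of angle $j\pi+j\pi/p$. The $p$ points of $K\cap Z$ are the \emph{vertices}.
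\end{definition}

Take the binding perpendicular to a petal diagram at its multi-crossing, and flatten each loop
into a page. This reversible operation gives the following.

\begin{lemma}[{\cite[Section 3]{ACD+15}}]\label{L:arc}
For odd $p$, a knot has a petal diagram with $p$ loops exactly when it has a petal arc
presentation with $p$ arcs.
\end{lemma}

Travel along an oriented knot diagram from a base point. A crossing is \emph{ascending} if its
lower strand is visited first, and \emph{descending} otherwise. We call this its \emph{type}.
The next lemma is the construction of~\cite{ACD+15}, as formulated in~\cite[Section 2]{EHLN18}.

\begin{lemma}\label{L:sep}
Let $D$ be a based diagram of $K$. Suppose that a simple closed curve in $S^2$ passes through
the base point, meets $D$ transversally in $N$ points, and separates the ascending crossings
from the descending ones. Then $p(K)\le N+1$.
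\end{lemma}

\begin{proof}
We may assume that the curve is the line $x=0$ and that the ascending crossings lie in $x>0$.
Parametrize $D$ by $t\in[0,1]$ from the base point, and lift it to the height $tx$.
The lift is closed and has the given crossings. Take the line as the binding.
It cuts the lift into $N$ arcs, which lie alternately on its two sides.
Each arc turns monotonically about the binding within its own wedge, so it can be pushed into a page.
Without changing the cyclic order of these pages, move the $j$th one to the angle $j\pi+j\pi/(N+1)$.
A short arc in $H_0$ at the base point completes a petal arc presentation.
\end{proof}

\begin{corollary}\label{C:strip}
Suppose that $h$ vertical lines, one of them through the base point, each meet $D$ transversally
in at most $N$ points. If the crossings in each complementary strip or half-plane
are all of one type, then $p(K)\le 2hN+1$.
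\end{corollary}

\begin{proof}
Doubling a line creates a strip with no crossings, to which we may assign either type.
So we can make the types alternate with at most $2h$ lines. Join successive lines
alternately above and below $D$, let the two free ends run to $\infty$, and apply Lemma~\ref{L:sep}.
\end{proof}

\begin{definition}[layered tangle]
Mark points $1,\dots,2k$ in order on a vertical axis. A \emph{layered tangle}
$\tau=(c_1,\dots,c_k)$ consists of $k$ simple arcs in the left half-plane which join
these points in pairs, such that $c_j$ passes over $c_i$ whenever $i<j$.
\end{definition}

The arcs can be put on successive pages, so the tangle depends only on the ordered list of pairs.
Now orient each $c_i$, say from $u_i$ to $v_i$. Let $\tau^*$ be the tangle in the right half-plane
formed by simple arcs $v_1u_2,\ v_2u_3,\ \dots,\ v_ku_1$, each passing \emph{under} the earlier ones.
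Then $\tau\cup\tau^*$ is a knot diagram based at $u_1$. Its crossings are ascending on the left
and descending on the right. Following~\cite{CGHS19}, we call it a \emph{stem diagram}.

\begin{lemma}\label{L:stem}
If $p(K)=2k-1$, then $K$ has a stem diagram $\tau\cup\tau^*$ in which $\tau$ has $k$ arcs.
\end{lemma}

\begin{proof}
Take a petal arc presentation and add a short arc $\kappa_{2k}\subset H_\pi$ between
$\kappa_{2k-1}$ and $\kappa_1$. The even arcs now lie on successive pages with angles in $(0,\pi]$,
and the odd arcs on successive pages with angles in $(\pi,2\pi]$.
Project perpendicularly to the binding and parallel to $H_\varepsilon$, for a small $\varepsilon>0$.
Seen from the side from which the odd arcs ascend, the projection is a stem diagram.
\end{proof}

\section{Incompressible surfaces}

Presentation length was introduced by Cooper~\cite{Coo99}.
We use the normalization of Agol and Liu~\cite{AL12}.

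\begin{definition}[presentation length]\label{D:len}
For a finitely presented group $G$, let $\ell(G)$ be the minimum of $\sum_j(|r_j|-2)$ over all
finite presentations of $G$ whose relators $r_j$ have word length $|r_j|\ge2$.
\end{definition}

\begin{lemma}\label{L:exc}
Suppose that $G$ has a finite presentation in which each generator $x$ occurs $d_x$ times
in the relators. Then $\ell(G)\le\sum_x\max\{d_x-2,0\}+2b_1(G)$.
\end{lemma}

\begin{proof}
Discard empty relators, and whenever a relator is a single letter, delete that generator everywhere.
This does not increase any $d_x$, so we may assume that all relators have length at least two.
If there are $e$ generators and $f$ relators, then $e-f\le b_1(G)$ and
$\sum_j(|r_j|-2)=\sum_x(d_x-2)+2(e-f)$.
\end{proof}

Let $\chi\colon G\to\{\pm1\}$ be a homomorphism. Applying $\chi$ to the Fox Jacobian of a
presentation gives an integer matrix with one row for each relator.
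The abelian group $M(G,\chi)$ presented by this matrix does not depend on the presentation.
For a knot $J$ and the nontrivial $\chi$, it is classical that
\begin{equation}\label{E:M}
M(\pi_1E(J),\chi)\cong\Z\oplus H_1(\Sigma(J)).
\end{equation}

\begin{lemma}\label{L:tors}
If $G$ is torsion-free, then $|\Tors M(G,\chi)|\le3^{\ell(G)}$.
\end{lemma}

\begin{proof}
Subdividing relators gives a presentation with $\ell(G)$ relators of length three and all others
of length two. A relator of length at most two is freely trivial, or expresses one generator
by another, or forces a generator to be trivial (here we use that $G$ is torsion-free).
So all such relators can be eliminated without lengthening the others.
The matrix then has at most $\ell(G)$ rows, and the absolute values in each row sum to at most $3$.
Hence every minor has absolute value at most $3^{\ell(G)}$.
The order of the torsion subgroup divides every nonzero minor of the largest possible size.
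\end{proof}

Let $S$ be a closed connected surface of genus $g\ge1$ which is incompressible in $S^3\setminus K$.
Write $S^3=V\cup_SX$ with $K\subset V$. Then $\pi_1S\to\pi_1X$ and
$\pi_1X\to\pi_1(S^3\setminus K)$ are injective, and $b_1(X)=g$.

\begin{definition}[consecutive discs]
Let $D_1,\dots,D_r$ be disjoint compressing discs for $S$ in $V$, transverse to $K$ and possibly
parallel in $V$. They are \emph{consecutive} if there are pairwise disjoint arcs
$A_1,\dots,A_r\subset K$ with $K\cap D_i\subset\Int A_i$ for each $i$.
\end{definition}

\begin{theorem}\label{T:main}
If $V$ does not contain $r+1$ consecutive discs, then
$$
\ell(\pi_1X)\le(4r+2)\,(p(K)-2)+2g.
$$
\end{theorem}

\begin{proof}
Take a petal arc presentation of $K$ with $p=p(K)$ arcs. In this proof $H_i$, $i\in\Z/2p\Z$,
denotes the page of angle $i\pi/p$. Thus $\kappa_j$ lies in $H_j$ or in $H_{j+p}$.
Isotope $S$ in $S^3\setminus K$ to be transverse to $Z$ and to all $H_i$, so that the number of
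points of $S\cap Z$ is minimal and, subject to this, the total number of components of the
sets $S\cap H_i$ is minimal.

\medskip\noindent
\textbf{Claim 1.}\ \ $S\cap H_i$ consists of arcs, and every disc cut off from $H_i$
by one of them contains a vertex.

\begin{proof}[Proof of Claim 1]
Every component of $K\cap H_i$ contains a vertex. So an innermost circle of $S\cap H_i$ bounds
a disc in $H_i$ which misses $K$. Since $S$ is incompressible and $S^3\setminus K$ is irreducible,
an isotopy removes this circle and creates no new intersections. Hence there are no circles.
If an arc cuts off a disc with no vertex, then so does an outermost arc.
That disc misses $K$, and pushing $S$ across it removes two points of $S\cap Z$.
\end{proof}

The arcs cut $H_i$ into discs, which we call \emph{regions}. The \emph{degree} of a region is the
number of arcs of $S\cap H_i$ in its boundary. By Claim 1, the tree dual to the arcs has at most $p$
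leaves, and every region contained in $X$ has degree at least two.
In a tree with at least one edge, the sum of $\deg-2$ over the vertices other than leaves is
two less than the number of leaves. Therefore
\begin{equation}\label{E:page}
\sum_{R\subset X\cap H_i}(\deg R-2)\le p-2 .
\end{equation}

For integers $a<b\le a+p$, the \emph{wedge} $Q[a,b]$ is the union of the pages with angles in
$[a\pi/p,\,b\pi/p]$. It is a $3$-ball. Call a wedge $Q$ \emph{essential} if some loop in $X\cap Q$
is not null-homotopic in $X$. By transversality, such a loop can be pushed into $\Int X\cap\Int Q$.

\medskip\noindent
\textbf{Claim 2.}\ \ If $Q$ is essential, then $\Int Q$ contains a compact connected planar
surface $P$, properly embedded in $V$, with exactly one boundary circle essential in $S$.

\begin{proof}[Proof of Claim 2]
A loop as above bounds a singular disc in $\Int Q$, transverse to $S$. If all the circles in the
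preimage of $S$ were null-homotopic in $S$, then capping off the outermost ones would contract
the loop in $X$. So $S\cap\Int Q$ contains a loop $\gamma$ which is essential in $S$.

Identify $\Int Q$ with $\R^3$ so that the distance $\rho$ from the origin is a Morse function on
$S\cap\Int Q$ with distinct critical values. For a large regular value $\rho_0$, the compact surface
$F=S\cap\{\rho\le\rho_0\}$ contains $\gamma$. Finitely many regular level circles, including $\partial F$,
cut $F$ into discs, annuli and pairs of pants. Suppose that all these circles bound discs in $S$.
The maximal ones among these discs are disjoint. Their complement in $S$ is connected, has genus
$g\ge1$, and meets none of the circles. It cannot lie in one of the planar pieces of $F$,
so it misses $F$. Then $\gamma$ lies in a disc of $S$, a contradiction.

Hence some level sphere is transverse to $S$ and contains a circle essential in $S$.
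Choose such a circle innermost on the sphere, and let $P$ be the closure of the component of
the sphere minus $S$ which lies just inside it. The other boundary circles of $P$ are inessential in $S$.
Since $\pi_1S\to\pi_1X$ is injective, $P$ does not lie in $X$. So it lies in $V$.
\end{proof}

Call an interval $[a,b]\subset[0,p]$ with integer endpoints \emph{essential} if $Q[a,b]$ or
$Q[a+p,b+p]$ is essential.

\medskip\noindent
\textbf{Claim 3.}\ \ No interval of length one is essential, and there are no $r+1$ essential
intervals with disjoint interiors.

\begin{proof}[Proof of Claim 3]
The interiors of $Q[a,b]$ and $Q[a+p,b+p]$ meet $K$ only in the arc
$$
A[a,b]=\kappa_{a+1}\cup\dots\cup\kappa_{b-1}.
$$
If $b=a+1$, they are open balls missing $K$, and the injectivity of
$\pi_1X\to\pi_1(S^3\setminus K)$ gives the first assertion.

Suppose that $r+1$ essential intervals $[a_i,b_i]$ have disjoint interiors.
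The arcs $A[a_i,b_i]$ are pairwise disjoint. Claim 2 gives disjoint planar surfaces $P_i\subset V$,
which we may take transverse to $K$, with $K\cap P_i\subset\Int A[a_i,b_i]$.
Their inessential boundary circles bound discs in $S$, and these discs contain no essential circle.
Attach the discs, innermost first, and push each of them slightly into $V$ within a collar of $S$
that misses $K$. This turns the $P_i$ into $r+1$ consecutive discs, contrary to the hypothesis.
\end{proof}

We now divide $[0,p]$ into inessential intervals, starting from $a=0$.
If $[a,p]$ is inessential, take it and stop. Otherwise let $b$ be the least integer for which
$[a,b]$ is essential. Take $[a,b-1]$ and $[b-1,b]$, and continue from $b$ if $b<p$.
By Claim 3 we take at most $2r+1$ intervals. So a set of at most $4r+2$ of the pages $H_i$ cuts
$S^3$ into inessential wedges. From now on we use only these pages and wedges.

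Let $\Gamma$ be the graph with a vertex for each component of each set $(X\cap Q)\setminus Z$,
where $Q$ is a wedge, and with an edge for each region contained in $X$.
The edge joins the components on the two sides of the region.
By van Kampen's theorem, $\pi_1\Gamma$ is the quotient of $\pi_1(X\setminus Z)$ by the normal closure
of the loops lying in these components. On the other hand, $\pi_1X$ is the quotient of
$\pi_1(X\setminus Z)$ by the normal closure of the meridians of the arcs of $X\cap Z$.
Since the wedges are inessential, the loops in the components are already trivial in $\pi_1X$. Hence
$$
\pi_1X\cong\pi_1\Gamma\,/\,\langle\!\langle\,\text{meridians of the arcs of }X\cap Z\,\rangle\!\rangle .
$$
The meridian of an arc passes once through each region which has that arc in its boundary.
A region $R\subset X$ has $\deg R$ such arcs, so its edge is used $\deg R$ times in total.
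Collapse a maximal tree of $\Gamma$ to obtain a presentation of $\pi_1X$.
The theorem now follows from Lemma~\ref{L:exc} and~\eqref{E:page}.
\end{proof}

\begin{corollary}[Theorem B]\label{C:B}
Let $K$ be a satellite knot with companion $J$ and winding number $w\ne1$. Then
$\ell(\pi_1E(J))<10\,p(K)$. In particular $\det J<3^{10p(K)}$, and
$\vol(S^3\setminus J)<10\pi\,p(K)$ if $J$ is hyperbolic.
If $w\ge2$, then $10$ can be replaced by $6$.
\end{corollary}

\begin{proof}
Let $S$ be the companion torus, so that $V$ is a solid torus and $X=E(J)$.
Suppose that $D_1,\dots,D_m$ are consecutive discs with $m\ge2$. They cut $V$ into $m$ balls
arranged in a cycle. The arc $A_i$ meets no disc other than $D_i$, so it crosses $D_i$ in
alternating directions. As the algebraic intersection number of $K$ and $D_i$ is $\pm w$,
we get $w\le1$. Thus Theorem~\ref{T:main} applies with $r=1$ when $w\ge2$.

Let $w=0$ and $m=3$. Each $A_i$ starts and ends in the same ball, so all three arcs start in one ball.
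Some $D_i$ is not adjacent to this ball, and $A_i$ cannot reach it. Then $K$ misses $D_i$,
which contradicts the incompressibility of $S$. Thus Theorem~\ref{T:main} applies with $r=2$.

The bound on the determinant follows from~\eqref{E:M} and Lemma~\ref{L:tors}.
The bound on the volume follows from the inequality $\vol(S^3\setminus J)\le\pi\,\ell(\pi_1E(J))$
of Cooper~\cite{Coo99}, in the form proved for knots by Agol and Liu~\cite{AL12}.
\end{proof}

\section{Determinants}

We use the Kauffman bracket at $A=e^{\pi\sqrt{-1}/4}$, normalized to be $1$ on the trivial
diagram of the unknot. A crossing equals $A$ times one smoothing plus $A^{-1}$ times the other.
An additional trivial circle gives the factor $-A^2-A^{-2}=0$.
The absolute value of the bracket of a link diagram is the determinant of the link
(see~\cite{Lic97}). The triangle inequality gives the following.

\begin{lemma}\label{L:rep}
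Suppose that tangle diagrams satisfy $T=\sum_iz_iT_i$ modulo the bracket relations, with
$\sum_i|z_i|\le\lambda$. If a link $L$ meets a ball in $T$, then replacing $T$ by a suitable $T_i$
gives a link of determinant at least $\lambda^{-1}\det L$.
\end{lemma}

Let $\tau_0=(12,34,56,78)$ be the crossingless layered tangle whose arcs join neighbouring points.

\begin{lemma}\label{L:skein}
There is a relation $\tau_0=\sum_iz_iT_i$ in which the $T_i$ are layered tangles with four arcs
and $\sum_i|z_i|\le\frac34$.
\end{lemma}

\begin{proof}
The arcs of $\tau_0$ cut off half-discs $R_1,\dots,R_4$. For a nonempty $I\subset\{1,2,3,4\}$,
let $[I]$ be the crossingless tangle obtained by merging the half-discs $R_i$, $i\in I$, into one disc.
Thus $[I]=\tau_0$ if $|I|=1$. Put $\zeta=\sqrt{-1}$. Up to a factor of modulus one, a band with a
half twist of sign $\epsilon=\pm1$ equals
$$
(\text{no band})+\epsilon\zeta\,(\text{untwisted band}).
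$$
We omit factors of modulus one, since they can be absorbed in the $z_i$.

For $I=\{i<j<k\}$, join $R_i$ to $R_j$ and $R_j$ to $R_k$ by disjoint half-twisted bands of the
same sign $\epsilon$. One arc crosses two others once each, and there are no other crossings,
so the tangle is layered. It equals $\tau_0+\epsilon\zeta([\{i,j\}]+[\{j,k\}])-[I]$.
The average over $\epsilon=\pm1$ is
$$
P_I=\tau_0-[I].
$$

Next take a new disc, and join it to each $R_i$ by a half-twisted band of sign $\epsilon_i$.
The arcs are $14$, $36$, $58$ and $27$. In this cyclic order each crosses the next once, and there are
no other crossings. The relation of passing over has a cycle only if the diagram is alternating,
that is, only if all $\epsilon_i$ are equal. In all other cases the tangle is layered. It equals
$$
\sum_{I\ne\emptyset}\zeta^{|I|}\Big(\prod_{i\in I}\epsilon_i\Big)[I],
$$
because the term with no bands contains a trivial circle. Multiply this by
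$\zeta^{-1}\operatorname{sign}(\sum\epsilon_i)$, and average over the eight choices with
$\sum\epsilon_i=\pm2$. The terms with $|I|$ even cancel when all signs are reversed.
Over the four choices with one negative sign, $\prod_{i\in I}\epsilon_i$ has mean $\frac12$ if
$|I|=1$ and mean $-\frac12$ if $|I|=3$. So the average is
$$
P=2\tau_0+\frac12\sum_{|I|=3}[I].
$$
Hence $\tau_0=\frac14P+\frac18\sum_{|I|=3}P_I$, and the coefficients sum to $\frac34$.
\end{proof}

\begin{definition}[closure]
The \emph{closure} $\widehat\tau$ of a layered tangle $\tau$ with $k$ arcs is the link obtained by
adding disjoint arcs in the opposite half-plane: the \emph{short caps} joining $2i$ to $2i+1$ for
$1\le i<k$, and the \emph{long cap} joining $1$ to $2k$. The closure of $\tau^*$ is defined in the same way.
\end{definition}

\begin{example}
The closure of $\tau_0$ is the unknot. The tangle $(14,36,58,27)$ is one of those used in
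Lemma~\ref{L:skein}. Its closure is the Hopf link, of determinant $2\ge\frac43$.
\end{example}

\begin{proposition}\label{P:tangle}
For every $j\ge0$ there is a layered tangle $\tau$ with $4^j$ arcs such that
$\det\widehat\tau\ge(4/3)^{j4^{j-1}}$.
\end{proposition}

\begin{proof}
For $j=0$ take one arc. Given $\tau$ with $k=4^j$ arcs, place four copies of it side by side
along the axis. The closure is a connected sum of four copies of $\widehat\tau$, so its determinant
is $(\det\widehat\tau)^4$. Arcs in different copies do not cross. We may therefore list the four
first arcs, then the four second arcs, and so on.

Put the arcs on successive pages in this order. For each $i$, the four $i$th arcs form a copy of
$\tau_0$ in a wedge whose interior meets nothing else. If we replace this copy by a layered tangle
on the same eight points, the whole tangle remains layered and the other wedges are unchanged.
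By Lemmas~\ref{L:rep} and~\ref{L:skein}, we can do this for $i=1,\dots,k$ in turn, multiplying the
determinant by at least $4/3$ each time. The final determinant is at least
$(4/3)^{j4^j}(4/3)^{4^j}=(4/3)^{(j+1)4^j}$.
\end{proof}

\begin{theorem}\label{T:det}
For every layered tangle $\tau$ with $k$ arcs, there is a knot $J$ with $p(J)\le4k+3$ and
$\det J\ge\det\widehat\tau$.
\end{theorem}

\begin{proof}
Suppose that we insert two adjacent points on the axis, either before the point $1$ or between
the ends of a short cap, and join them by a new arc at any place in the list $\tau$.
This does not change the link $\widehat\tau$. After one such insertion we may assume that $c_1$
has the point $1$ as an end. Orient the arcs, with $u_1=1$.

Suppose that the closure of $\tau^*$ has more than one component. Every component contains a cap
and an arc of $\tau^*$. So some short cap and some arc $v_tu_{t+1}$ of $\tau^*$ lie in different
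components, where indices are cyclic. Insert a new oriented arc between the ends of that cap,
immediately after $c_t$ in the list. In the closure of $\tau^*$, this cuts the cap and the arc
$v_tu_{t+1}$ and connects the pieces of one to the pieces of the other, so the two components merge.
After at most $k$ such steps the closure of $\tau^*$ is a knot. Now $\tau$ has $k'\le2k+1$ arcs.

In the stem diagram $\tau\cup\tau^*$, two parallel strands cross the axis at $2i$ and $2i+1$ for each
$1\le i<k'$. Replace each such pair by the other crossingless tangle $e$ with the same four ends.
The resulting link $L$ is a connected sum of the closures of $\tau$ and $\tau^*$.
Since the latter is a knot, $\det L\ge\det\widehat\tau$.

Let $\sigma^{2}$ and $\sigma^{-2}$ be the full twists of the two strands, and let $\mathbf 1$ be the
untwisted pair. From $\sigma^{\pm1}=A^{\pm1}\mathbf 1+A^{\mp1}e$ and $e^2=0$ we get, for either sign,
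$$
e=\tfrac12\,\sigma^{\pm2}-\tfrac12A^{\pm2}\,\mathbf 1 .
$$
Draw the full twist with one crossing on each side of the axis. Neither strand contains the base point
$u_1=1$, so the two crossings have opposite types. Choose the sign for which the left one is ascending.
By Lemma~\ref{L:rep}, we can replace the tangles $e$ one at a time by $\mathbf 1$ or by the chosen
twist without decreasing the determinant. We end with a diagram of a knot $J$ whose crossings are
ascending on the left and descending on the right. By Lemma~\ref{L:sep}, $p(J)\le2k'+1\le4k+3$.
\end{proof}

\begin{corollary}[Theorem C]\label{C:C}
For all sufficiently large $n$, some knot $J$ has $p(J)\le n$ and $\log\det J\ge\frac1{400}\,n\log n$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{P:tangle} and Theorem~\ref{T:det} with the largest $j$ such that
$4^{j+1}+3\le n$. Then $j4^{j-1}\ge(\frac1{128}-o(1))\,n\log n$, and $\frac1{128}\log\frac43>\frac1{400}$.
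\end{proof}

\begin{remark}
Winding number one must be excluded in Theorem B. Indeed
$p(J\#J')\le p(J)+p(J')-1$ by~\cite[Theorem 2.4]{ACD+15}, so the sum of a trefoil and a knot from
Corollary~\ref{C:C} would be a counterexample.
\end{remark}

\section{Petal numbers of cable knots and hyperbolic knots}

We begin with the upper bound for cables.

\begin{proposition}\label{P:cable}
Let $J$ be a nontrivial knot with $p(J)=2k-1$, and let $h=\lceil\log k\rceil$.
For every $w\ge2$ there is an integer $q$ with
$$
p(J_{w,q})\le4kw(8wh+2)+1 .
$$
\end{proposition}

\begin{proof}
Take a stem diagram $\tau\cup\tau^*$ from Lemma~\ref{L:stem}. Label the arcs of $\tau$ in order by
$0,\dots,k-1$, written with $h$ binary digits. We draw $\tau$, from the axis leftwards, as a
$2k$-braid in $h$ stages followed by crossingless caps. Before stage $t$, the strands whose labels
share their first $t-1$ digits form a \emph{block} of adjacent strands. In stage $t$, the strands of
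each block with $t$th digit $1$ move to the top of the block, passing over those with $t$th digit $0$.
There are no other crossings. After $h$ stages the two strands with each label are adjacent,
and we join them. Draw $\tau^*$ in the same way, with over and under exchanged.

Replace the diagram by $w$ parallel copies, numbered $1,\dots,w$. In a narrow strip along the axis,
reconnect them at $u_1$ so that copy $a$ leads to copy $a+1$, while the strand from copy $w$ to
copy $1$ passes over the others. This is a diagram of a cable $J_{w,q}$. Put the base point at
the end of that overpassing strand, so that the crossings in the narrow strip are ascending.

Consider one block in stage $t$ of $\tau$. Let the \emph{class} $(d,a)$ consist of the $a$th copies
of its strands with $t$th digit $d$. The knot visits the classes one after another, in the order
$$
(0,1),\ (1,1),\ (0,2),\ (1,2),\ \dots,\ (0,w),\ (1,w).
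$$
At every crossing a class $(1,a)$ passes over a class $(0,a')$. So we may put the class $(1,a)$
at height $a$ and the class $(0,a)$ at height $-a$. A braid in which each class stays at its own height
is determined by the positions of the classes at its two ends, and we may redraw it as follows.
Take the classes in the reverse of the above order, and move each to the top of the strands not yet
moved. After $2w$ steps the classes are separated. The same procedure, started from the other end and
run backwards, completes the braid in $2w$ further steps.

In each step the moving class crosses only classes visited earlier. If $d=1$ it lies above all of them,
and if $d=0$ it lies below all of them. So the crossings of the step have one type, which depends
only on $d$. Perform each step in all blocks at once. Then a stage occupies $4w$ strips, each with
crossings of one type. The same holds for $\tau^*$. Altogether we need $8wh+2$ vertical lines,
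each meeting the diagram in $2kw$ points, and Corollary~\ref{C:strip} applies.
\end{proof}

\begin{corollary}[Theorem D]\label{C:D}
There are constants $c,C>0$ such that, for all $w\ge2$ and all sufficiently large $n$,
$$
cn\log n\ \le\ \max_{p(J)\le n}\ \min_q\ p(J_{w,q})\ \le\ Cw^2\,n\log n .
$$
\end{corollary}

\begin{proof}
The upper bound follows from Proposition~\ref{P:cable}. For the lower bound, take $J$ from
Corollary~\ref{C:C}. By Corollary~\ref{C:B}, $p(J_{w,q})>\frac16\log_3\det J$ for every $q$.
\end{proof}

To obtain hyperbolic knots, we apply Theorem~\ref{T:main} to a surface of genus two.
In the free group on $a$ and $b$, put
$$
\omega_k=a^2b^2\,a^2b^2\,a^2b^{k-4}\qquad(k\ge6).
$$

\begin{lemma}\label{L:word}
The word $\omega_k$ is not conjugate to $x^iy^j$ for any primitive elements $x,y$ and any $i,j\in\Z$.
\end{lemma}

\begin{proof}
Suppose that a cyclically reduced primitive word involves both letters. Then, read cyclically,
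it contains one of the letters only with exponent $1$ or only with exponent $-1$~\cite{CMZ81}.
Hence no power of a cyclically reduced primitive word has $a^2b^2$ as a subword.
This settles the case $ij=0$.

Otherwise consider the axes of $g_1=x^i$ and $g_2=y^j$ in the Cayley tree. If they meet, we may
conjugate so that both words are cyclically reduced. The cyclic reduction of $g_1g_2$ is then a subword
of $g_1$ followed by a subword of $g_2$. This is not a cyclic permutation of $\omega_k$, because two
cuts cannot destroy three disjoint copies of $a^2b^2$. If the axes are disjoint, then $g_1g_2$ is
conjugate to a cyclically reduced word $g_1'fg_2'f^{-1}$, where $f\ne1$ is read along the segment between
the axes. This word contains a letter and its inverse, whereas $\omega_k$ is positive.
\end{proof}

\begin{lemma}\label{L:handle}
Let $V$ be a handlebody of genus two with $\pi_1V=\langle a,b\rangle$, and let $K\subset\Int V$ be a knot
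representing $\omega_k$. Then $K$ meets every compressing disc of $\partial V$ in $V$, and there are no
two consecutive discs.
\end{lemma}

\begin{proof}
A loop which misses a compressing disc lies in a proper free factor, so it is a power of a primitive
element. Lemma~\ref{L:word} gives the first assertion.

Suppose that $D_1$ and $D_2$ are consecutive. Cut $K$ at points $u$ and $v$ into an arc missing $D_2$
and an arc missing $D_1$. If $u$ and $v$ can be joined in $V\setminus(D_1\cup D_2)$, then $\omega_k$ is
conjugate to the product of a loop missing $D_2$ and a loop missing $D_1$. This contradicts
Lemma~\ref{L:word}.

Otherwise each $D_i$ has the component of $u$ on one side and the component of $v$ on the other.
So the discs cut $V$ into a ball and a solid torus. Let $y$ be the core of this solid torus, and let $x$
be a loop passing once through each disc. Then $x,y$ is a basis of $\pi_1V$, and $K$ represents a
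conjugate of $x^{\pm1}y^j$ for some $j$. This again contradicts Lemma~\ref{L:word}.
\end{proof}

Call a braid a \emph{jump} if one strand passes over some neighbouring strands and there are no other
crossings. The full twist $\Delta_N^2$ is a product of $N$ jumps, and every permutation of $N$ strands
is induced by a product of at most $N$ jumps. The standard passage between grid diagrams and closed
braids~\cite{Cro95} gives the following.

\begin{lemma}\label{L:jump}
\begin{itemize}
\item[(i)] A knot of arc index at most $h$ is the closure of a product of at most $h$ jumps on at
most $h$ strands.
\item[(ii)] The closure of a product of $h$ jumps on $N$ strands has arc index at most $h+2N$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), orient a grid diagram and replace each leftward horizontal edge by the two complementary rays,
passing under the vertical edges. Each vertical edge becomes a jump.
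For (ii), use one vertical edge for each jump and two for each closing arc.
\end{proof}

We also use the following theorem of Ito, where $<$ is the Dehornoy order,
a left-invariant total order on $B_N$.

\begin{theorem}[{\cite[Theorem 1.3]{Ito11}}]\label{T:ito}
Suppose that the closure of $\gamma\in B_N$ is a knot and that $\gamma$ does not satisfy
$\Delta_N^{-6}<\gamma<\Delta_N^{6}$. Then the closure is a torus knot, a satellite knot or a hyperbolic
knot according as $\gamma$ is periodic, reducible or pseudo-Anosov.
\end{theorem}

\begin{theorem}\label{T:hyp}
Let $J_0$ be a knot with $p(J_0)\le n$ and $\det J_0>1$. Then there is a hyperbolic knot $K$ with
$$
\alpha(K)\le228n+108,\qquad p(K)>\tfrac16\log_3\det J_0 .
$$
\end{theorem}

\begin{proof}
We have $\alpha(J_0\#J_0)\le p(J_0\#J_0)\le2n-1$. By Lemma~\ref{L:jump} and at most one Markov
stabilization, $J_0\#J_0$ is the closure of a product $\beta\in B_m$ of at most $2n$ jumps, with $m$
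odd and $m\le2n$. Choose a prime $N$ with $6m+6\le N\le12m+12$, and put $k=N-6m$.

Let $t\in\{0,3\}$. The closure of the $(m+1)$-braid $\beta\Delta_{m+1}^{4t}$ is a link $J\cup O$, where
$J$ is the closure of $\beta\Delta_m^{4t}$ and $O$ is an unknot. Join the initial points of the last two
strands by a short segment. Let $V$ be a regular neighbourhood of the resulting graph, and put
$X=S^3\setminus\Int V$. The group $\pi_1V$ is free on loops $a$ and $b$ running once along $J$ and $O$.

Let $\beta'\in B_N$ be obtained from $\beta$ by replacing each strand with six parallel strands and adding
$k$ trivial strands. The closure of $\beta'\Delta_N^{4t}$ lies in $V$. It consists of six curves homotopic to
$a$ and $k$ curves homotopic to $b$, and each of them contains exactly one of the last $6+k$ initial points.
A braid $\eta$ on the last $6+k$ strands, inserted near the short segment, can join these curves in any
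cyclic order. Choose $\eta$ to be a product of at most $N$ jumps such that the closure $K$ of
$$
\gamma_t=\eta\,\beta'\,\Delta_N^{4t}
$$
is a knot in $V$ representing $\omega_k$. The same $\eta$ works for both values of $t$.
By Lemma~\ref{L:jump},
$$
\alpha(K)\le(N+12n+6N)+2N\le228n+108 .
$$

If $\gamma_0>\Delta_N^{-6}$, then $\gamma_3>\Delta_N^6$. So we can fix $t$ such that Theorem~\ref{T:ito}
applies to $\gamma_t$. This braid permutes its $N$ punctures cyclically. If it were reducible, the outermost
reducing curves would divide the punctures into sets of equal size strictly between $1$ and $N$.
As $N$ is prime, $\gamma_t$ is not reducible. Hence $K$ is a torus knot or a hyperbolic knot.

Let $\chi$ be the composition of $\pi_1X\to\pi_1E(J)$ with the nontrivial homomorphism to $\{\pm1\}$,
and put $M=M(\pi_1X,\chi)$.

\medskip\noindent
\textbf{Claim 1.}\ \ $|\Tors M|\ge\det J_0$.

\begin{proof}[Proof of Claim 1]
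Put $G_0=H_1(\Sigma(J_0))$. Since $m$ is odd, the double branched cover of a closed $m$-braid has an open
book with connected binding, whose monodromy $\phi$ is the lift of the braid. Its first homology is the
cokernel of $\phi_*-1$ on the first homology of the page. The braid $\Delta_m^4$ lifts to the Dehn twist
along the boundary, which acts trivially on homology. Hence
$$
H_1(\Sigma(J))\cong H_1(\Sigma(J_0\#J_0))\cong G_0\oplus G_0 .
$$
The exterior $E(J)$ is obtained from $X$ by attaching one $2$-handle along a meridian of $O$.
By~\eqref{E:M}, the quotient of $M$ by a cyclic subgroup is $\Z\oplus G_0\oplus G_0$.
The preimage $M'\subset M$ of $G_0\oplus G_0$ has rank at most one, so it is the sum of $\Tors M'$ and a
cyclic group. A cyclic subgroup of $G_0\oplus G_0$ has order at most $|G_0|$.
Therefore $|G_0|^2\le|\Tors M'|\cdot|G_0|$.
\end{proof}

\medskip\noindent
\textbf{Claim 2.}\ \ $\partial V$ is incompressible in $X$.

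\begin{proof}[Proof of Claim 2]
Otherwise, cutting $X$ along a compressing disc gives one or two submanifolds of $S^3$, each bounded by a
torus. The group $\pi_1X$ is the free product of their groups and possibly of $\Z$.
It is not free, by Claim 1. So one of the submanifolds, say $X'$, is not a solid torus, and
$V'=S^3\setminus\Int X'$ is a knotted solid torus containing $V$.
The map $H_1(X')\to H_1(X)$ is split injective, so $H_1(V)\to H_1(V')\cong\Z$ is onto by Alexander duality.
The unknot $O$ is null-homologous in any knotted solid torus containing it.
Hence $b$ maps to $0$ and $a$ maps to $\pm1$. Then $K$ has winding number $6$ in $V'$, so it is a
satellite knot. This is a contradiction.
\end{proof}

By Claim 2 and Lemma~\ref{L:handle}, $\partial V$ is a closed incompressible surface of genus two in
$S^3\setminus K$. The exterior of a torus knot is Seifert fibered with nonempty boundary, so its closed
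incompressible surfaces are tori. Hence $K$ is hyperbolic.

By Lemma~\ref{L:handle}, Theorem~\ref{T:main} applies with $r=1$ and $g=2$. The group $\pi_1X$ is
torsion-free because it embeds in a knot group. So Claim 1 and Lemma~\ref{L:tors} give
$$
\log_3\det J_0\le\ell(\pi_1X)\le6(p(K)-2)+4<6\,p(K),
$$
as required.
\end{proof}

\begin{corollary}[Theorem A]\label{C:A}
There is a constant $c>0$ such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[(i)] Some hyperbolic knot $K$ has $\alpha(K)\le n$ and $p(K)\ge cn\log n$.
\item[(ii)] Some cable knot $K$ has $\ddot u(K)\le n$ and $p(K)\ge cn\log n$.
\end{itemize}
\end{corollary}

\begin{proof}
(i)\ \ Apply Theorem~\ref{T:hyp} to the knot given by Corollary~\ref{C:C} for $\lfloor n/230\rfloor$.

(ii)\ \ Let $J$ be the knot given by Corollary~\ref{C:C} for $\lfloor n/2\rfloor$, and take a minimal petal
diagram of it. Thicken $J$ to a narrow band which lies flat along the loops and makes a half twist each
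time it passes the multi-crossing, so that both of its edges go straight through that point.
Since $p(J)$ is odd, this is a M\"obius band. Its boundary is a cable $K=J_{2,q}$, projected with a single
multi-crossing of $2p(J)\le n$ strands. By Corollary~\ref{C:B}, $p(K)>\frac16\log_3\det J\ge cn\log n$.
\end{proof}

\end{document}
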